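\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Dtwo}{\mathsf{D}^2}
\newcommand{\IFtwo}{\mathsf{IF}^2}
\newcommand{\FOtwo}{\mathsf{FO}^2}
\newcommand{\FOC}{\mathsf{FOC}^2}
\newcommand{\ESO}{\mathsf{ESO}}
\newcommand{\ESOC}{\mathsf{ESO}(\mathsf{FOC}^2)}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\dep}[1]{\mathord{=}(#1)}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dom}{\operatorname{dom}}
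\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rs}[1]{\mathrm{#1}}

\title{Good Characterizations in Two-Variable\\ Dependence Logic Are Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-variable dependence logic $\Dtwo$ defines $\NP$-complete properties of finite structures. We prove that, nevertheless, any two $\Dtwo$-sentences without a common finite model are separated by a polynomial-time algorithm. In particular, a property is in $\PT$ as soon as both it and its complement are definable in $\Dtwo$. The same holds for all existential second-order sentences whose first-order part lies in two-variable logic with counting, $\FOC$. Thus the inclusion $\NP\cap\coNP\subseteq\PT$ holds unconditionally when the certificates are checked in $\FOC$. It also follows that relations implicitly defined in $\FOC$ over finite structures are computable in polynomial time. One family of algorithms covers all these cases. It combines local consistency, linear programming and linear equations over the integers.

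We then show that two natural extensions are unlikely to have this property. Two-variable independence-friendly logic has it if and only if all disjoint $\NP$-pairs are $\PT$-separable. If $\FOC$ with one equivalence relation has it, then a sparse version of learning parity with noise is easy.

\medskip
\noindent\textbf{Keywords:} dependence logic, two-variable logic, interpolation, implicit definability, computational complexity, independence-friendly logic
\end{abstract}

\section{Introduction}

\subsection{When do certificates yield an algorithm?}

Suppose that someone planning a conference announces:
\begin{center}\emph{``Every workshop can be given a suitable room of its own.''}\end{center}
Let $P$ be the set of workshops, and let $E(x,y)$ say that room $y$ suits workshop $x$. In dependence logic the announcement reads
\[
\phi_{\rs{match}}:=\forall x\,\big(\neg P(x)\vee\exists y\,(E(x,y)\wedge\dep{y,x})\big).
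\]
The dependence atom $\dep{y,x}$ says that the chosen room determines the workshop. A colleague objects:
\begin{center}\emph{``These workshops have too few suitable rooms between them.''}\end{center}
With three auxiliary predicates, the objection reads
\begin{align*}
\phi_{\rs{Hall}}:={}&\exists x\,(S(x)\wedge Z(x))\wedge\forall x\,(\neg S(x)\vee P(x))\wedge\forall x\forall y\,(\neg S(x)\vee\neg E(x,y)\vee N(y))\\
&\wedge\forall x\,\big(\neg N(x)\vee\exists y\,(S(y)\wedge\neg Z(y)\wedge\dep{y,x})\big).
\end{align*}
The two sentences have no common finite model, and by Hall's theorem one of the two speakers can always prove their case. A description of this kind, with certificates for both answers, is what Edmonds \cite{Edm65} called a \emph{good characterization}. Whether a good characterization always comes with a fast algorithm is the open question whether $\NP\cap\coNP=\PT$.

In the example a fast algorithm is well known. We show that its existence already follows from the fact that both sentences use only two variables. Having one such sentence is not enough. For instance,
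\[
\forall x\,\Big(\neg\rs{Clause}(x)\vee\exists y\,\big(\rs{Contains}(x,y)\wedge\exists x\,(\rs{Variable}(y,x)\wedge\dep{x,y})\big)\Big)
\]
selects a literal from every clause, never selecting two different literals of the same variable. So it expresses propositional satisfiability.

\subsection{Negation and interpolation}

Dependence logic $\D$ was introduced by V\"a\"an\"anen \cite{Vaa07}. On sentences it is equivalent to existential second-order logic $\ESO$, and its negation does not produce complements. It is therefore natural to ask which properties can be both asserted and denied in it. Over arbitrary structures Craig's interpolation theorem gives the answer: disjoint $\ESO$-classes are separated by a first-order sentence.

Over finite structures the question belongs to complexity theory. By Fagin's theorem, pairs of disjoint $\ESO$-classes are the disjoint $\NP$-pairs, and some of these are expected to have no polynomial-time separator \cite{GS88}. This connection goes back to Gurevich \cite{Gur84} and Mundici \cite{Mun84}. Kolaitis \cite{Kol90} made the corresponding connection for Beth's theorem. He characterized $\mathsf{UP}\cap\mathsf{coUP}$ by first-order implicit definitions on ordered finite structures; see also \cite{DHK95}.

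\subsection{Two-variable logic}

Two-variable first-order logic $\FOtwo$ has the finite model property \cite{GKV97}. Craig's theorem thus provides first-order interpolants for it in the finite as well. This argument is not available for $\Dtwo$ or for $\FOC$, the extension of $\FOtwo$ by counting quantifiers. Indeed, $\phi_{\rs{match}}\wedge\phi_{\rs{Hall}}$ has an infinite model.

Finite satisfiability for $\FOC$ is $\NEXP$-complete by a theorem of Pratt-Hartmann \cite{PH05}. Kontinen, Kuusisto, Lohmann and Virtema \cite{KKLV11}, and Lohmann in his thesis \cite{Loh12}, transferred this result to $\Dtwo$. They also showed that the problem is undecidable for two-variable independence-friendly logic $\IFtwo$. The thesis ends with the question of validity for $\Dtwo$, which is raised by the lack of classical negation. That problem turned out to be undecidable \cite{KKV16}.

Recent work on interpolation in two-variable logics asks whether an interpolant exists within a prescribed logic \cite{JW21,KTWZ25}. We ask instead how hard an interpolant must be to evaluate. The closest positive result that we know is due to Kopczy\'nski and Tan \cite{KT15}: the spectra of $\FOC$-sentences are semilinear. That result concerns inputs with no relations at all. For inputs with binary relations, we know of no earlier polynomial bound.

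\subsection{Results}

Write $\ESOC$ for the set of $\ESO$-sentences whose first-order part lies in $\FOC$. It contains $\Dtwo$ up to equivalence. Our main result is Theorem~\ref{thm:main}:
\begin{quote}
\emph{If finitely many $\ESOC$-sentences have no common finite model, then a polynomial-time algorithm finds, for every finite structure, one of these sentences that is false in it.}
\end{quote}
The sentences are fixed, and the degree of the polynomial depends on them. We draw the following consequences.
\begin{itemize}
\item Disjoint classes definable in $\Dtwo$, or in $\ESOC$, are separated in polynomial time. A class is in $\PT$ if both it and its complement are so definable (Corollary~\ref{cor:delta}).
\item Every relation implicitly defined by such a sentence over finite structures is computable in polynomial time (Corollary~\ref{cor:beth}).
\item If the witnesses of an $\ESOC$-sentence are unique, or only have bounded VC dimension, then they can be listed in polynomial time (Corollary~\ref{cor:vc}).
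\end{itemize}
In general the separators cannot be defined in fixed-point logic with counting (Proposition~\ref{prop:fpc}).

Section~\ref{sec:hard} concerns the limits of the theorem. For $\IFtwo$ the separation property is equivalent to the $\PT$-separability of all disjoint $\NP$-pairs (Theorem~\ref{thm:if}). So the known gap in decidability between $\Dtwo$ and $\IFtwo$ comes with a gap in efficiency. Decidability alone does not appear to explain the theorem, as Proposition~\ref{prop:equiv} shows for $\FOC$ with one equivalence relation.

\subsection{Methods}

We relax the statement ``$\mA$ expands to a model of $\gamma$'' to a polynomial-time condition, the existence of a \emph{strategy}. The relaxation is closed under conjunction of sentences that share only the vocabulary of $\mA$. The main step is to prove that a strategy of sufficiently high level, on any structure, yields a finite model of $\gamma$. This model will in general have nothing to do with $\mA$, but its existence is all we need.

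Several ingredients are taken from earlier work. Combining a linear program with integer equations comes from constraint satisfaction \cite{BGWZ20}. So does solving these systems separately for each fixed local solution \cite{OC22,CZ23,Zhu25}; see \cite{LP25} for why this makes a difference. Extracting a separator from a refutation is the idea of feasible interpolation in proof complexity \cite{Kra97,PS98}, whose name we borrow. The main step resembles the gap theorems of \cite{Rii01,DM13}, which relate hardness of refutation to the existence of \emph{infinite} models. Messages, silent types and linear equations between numbers of types are Pratt-Hartmann's tools \cite{PH05}, and the cyclic choice of witnesses is from \cite{GKV97}.

\section{Preliminaries}

Vocabularies are finite and consist of unary and binary relation symbols. Structures are finite and non-empty unless stated otherwise, and $A$ is the domain of $\mA$. The logic $\FOC$ uses the variables $x,y$, equality, Boolean connectives and the quantifiers $\exists^{\ge j}$. For the team semantics of $\D$ and $\mathsf{IF}$ we refer to \cite{Vaa07,Loh12}. We use the following known facts.

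\begin{theorem}[{\cite{KKLV11}, \cite[Chapter~6]{Loh12}, \cite{KKV16}}]\label{thm:known}\leavevmode
\begin{enumerate}
\item[a)] Every $\Dtwo$-sentence can be effectively translated into an equivalent $\ESOC$-sentence. The same holds for two-variable inclusion, exclusion and independence logic.
\item[b)] Every $\Dtwo$-sentence is equivalent to an $\IFtwo$-sentence, and every $\IFtwo$-sentence is equivalent to an $\ESO$-sentence.
\end{enumerate}
\end{theorem}

\begin{definition}[Feasible interpolation]
A logic has \emph{feasible interpolation} if the following holds for any two of its sentences $\phi_1,\phi_2$ without a common finite model. Let $\tau$ be the set of symbols they share. Then some polynomial-time algorithm accepts every $\tau$-structure that expands to a model of $\phi_1$, and rejects every $\tau$-structure that expands to a model of $\phi_2$.
\end{definition}

\begin{definition}[Normal form]
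A sentence is in \emph{normal form} if it has the shape
\begin{equation}\label{eq:nf}
\gamma=\forall x\forall y\,\big(x\ne y\to\psi(x,y)\big)\ \wedge\ \bigwedge_{h=1}^m\forall x\,\exists^{=1}y\,\big(x\ne y\wedge F_h(x,y)\big),
\end{equation}
where $m\ge1$, the $F_h$ are distinct binary symbols, and $\psi$ is quantifier-free. We further require that $\psi(x,y)\wedge F_h(x,y)$ implies, for each $h$, that $x$ and $y$ disagree on some unary symbol.
\end{definition}

A conjunction of normal forms with disjoint sets of symbols $F_h$ is again, up to regrouping, a normal form. The next lemma is a routine variant of Scott's normal form.

\begin{lemma}\label{lem:nf}
From an $\FOC$-sentence $\alpha$ one can compute a number $n_0$ and a normal form $\gamma$, whose symbols $F_h$ are new, with two properties. Every model of $\gamma$ satisfies $\alpha$, and every model of $\alpha$ with more than $n_0$ elements expands to a model of $\gamma$.
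\end{lemma}

\begin{proof}
Take an innermost quantified subformula, swap $x$ and $y$ if necessary, and treat the case $y=x$ separately. The subformula becomes a Boolean combination of quantifier-free formulas and formulas $\exists^{\ge j}y\,(y\neq x\wedge\chi(x,y))$, with $j\geq1$ and $\chi$ quantifier-free. Replace each of the latter by a new atom $P(x)$. Introduce new symbols $F_1,\dots,F_j$ as in \eqref{eq:nf}, and require for $x\ne y$ that
\begin{itemize}
\item at most one of $F_1(x,y),\dots,F_j(x,y)$ holds,
\item $P(x)\wedge F_i(x,y)$ implies $\chi(x,y)$, for all $i\le j$,
\item $\neg P(x)\wedge\chi(x,y)$ implies $F_i(x,y)$ for some $i<j$.
\end{itemize}
These conditions force $P$ to have its intended meaning. They can be met whenever there are more than $j$ elements. Repeat until $\alpha$ has become quantifier-free, and add the result to $\psi$. Add an unconstrained $F_1$ if no such symbol was introduced.

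Finally, the graph of a function without fixed points is $3$-colourable, because each of its subgraphs has a vertex of degree at most two. So for each $h$ we may add two new unary symbols and require that $F_h(x,y)$ only holds if $x$ and $y$ disagree on one of them.
\end{proof}

Fix a normal form $\gamma$. In a structure $b$ over its vocabulary, the \emph{$1$-type} of an element is the set of literals it satisfies. The \emph{$2$-type} $\tp_b(u,v)$ of two distinct elements is defined likewise. A $2$-type $\theta$ has a \emph{source} $1$-type, a \emph{target} $1$-type and a reverse $\theta^{-1}$. It is \emph{admissible} if both $\theta$ and $\theta^{-1}$ satisfy $\psi$.

\begin{definition}[Messages and star types]
An admissible $2$-type $\theta$ is a \emph{message} if it contains $F_h(x,y)$ for some $h$. It is \emph{invertible} if both $\theta$ and $\theta^{-1}$ are messages, and \emph{silent} if neither is. A \emph{star type} is a set of messages with a common source such that each $F_h(x,y)$ lies in exactly one of them.
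\end{definition}

A star type has between $1$ and $m$ members. The source and the target of a message are always different. If $u\neq v$ and $F_h(u,v)$ holds, we call $v$ an \emph{$h$-successor}, or just a \emph{successor}, of $u$.

\section{Interpolation is feasible for $\Dtwo$}

\subsection{Strategies}

Let $\gamma$ be a normal form over a vocabulary $\rho$. Let $\tau\subseteq\rho$ contain none of the $F_h$, and let $\mA$ be a $\tau$-structure.

\begin{definition}[Configuration]
A \emph{configuration} is a $\rho$-structure $b$ on a possibly empty set $\dom(b)\subseteq A$ such that
\begin{itemize}
\item the $\tau$-reduct of $b$ is the substructure of $\mA$ induced on $\dom(b)$,
\item all $2$-types in $b$ are admissible, and
\item each element has at most one $h$-successor for each $h$.
\end{itemize}
We put $|b|:=|\dom(b)|$. If $a$ is an induced substructure of $b$, we write $a\subseteq b$ and say that $b$ \emph{extends} $a$.
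\end{definition}

Let $\F$ be a set of configurations of size at most $k$ that is closed under induced substructures. At a configuration $b\in\F$ with $|b|<k$ one can ask two kinds of \emph{questions}.
\begin{itemize}
\item There is a question $u$ for each $u\in A\setminus\dom(b)$. Its \emph{answers} are the extensions of $b$ in $\F$ with domain $\dom(b)\cup\{u\}$.
\item There is a question $(u,h)$ whenever $u\in\dom(b)$ has no $h$-successor in $b$. Its \emph{answers} are the extensions of $b$ in $\F$ by exactly one element, this element being the $h$-successor of $u$.
\end{itemize}

\begin{definition}[Strategy]
A \emph{weighting over $a\in\F$} is a map $w\colon\{b\in\F\mid a\subseteq b\}\to\mathbb{Q}$ such that $w(a)=1$ and
\begin{equation}\label{eq:weight}
w(b)=\sum_{b'\text{ an answer}}w(b')
\end{equation}
for every $b$ in its domain with $|b|<k$ and every question at $b$. The set $\F$ is a \emph{$k$-strategy for $\gamma$ on $\mA$} if it is non-empty, and over every $a\in\F$ there are both a weighting with non-negative values and a weighting with integer values.
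\end{definition}

The two weightings need not be related. The non-negative one will detect contradictions such as the pigeonhole principle, and the integer one will detect contradictions such as parity arguments.

\begin{lemma}\label{lem:basic}
Fix $\gamma$ and $k$.
\begin{enumerate}
\item[a)] If $\mA$ expands to a model of $\gamma$, then there is a $k$-strategy for $\gamma$ on $\mA$.
\item[b)] Whether there is a $k$-strategy for $\gamma$ on $\mA$ is decidable in time polynomial in $|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Take all induced substructures of the model that have size at most $k$. Every question has exactly one answer, so the constant $1$ is a weighting.

b) Start with the set $\F$ of all configurations of size at most $k$. There are polynomially many. As long as some $a\in\F$ lacks one of the two weightings, delete $a$ and all its extensions. Each test is a linear program or a system of linear equations over $\mathbb{Z}$, and so takes polynomial time \cite{Kha79,KB79}. At the end $\F$ is either empty or a $k$-strategy.

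It remains to see that every $k$-strategy $\G$ stays contained in $\F$. Suppose that $\G\subseteq\F$ and $a\in\G$. Extend a weighting over $a$ from $\G$ to $\F$ by zeros. Equation~\eqref{eq:weight} still holds at members of $\G$. It also holds at every $b\notin\G$, since no extension of $b$ lies in $\G$. Hence only configurations outside $\G$ can fail the test, and their extensions are outside $\G$ too.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\gamma_1,\gamma_2$ be normal forms whose vocabularies intersect in $\tau$. If each of them has a $k$-strategy on $\mA$, then so does $\gamma_1\wedge\gamma_2$.
\end{lemma}

\begin{proof}
A configuration for $\gamma_1\wedge\gamma_2$ is a pair $(b_1,b_2)$ of configurations for $\gamma_1$ and $\gamma_2$ with the same domain. Given strategies $\F_1$ and $\F_2$, let $\F$ consist of all such pairs with $b_i\in\F_i$. This set contains the empty configuration and is closed under induced substructures.

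Let $(a_1,a_2)\in\F$, and let $w_i$ be a weighting over $a_i$. Put $w(b_1,b_2):=w_1(b_1)\,w_2(b_2)$. For a question $u$, the sum in \eqref{eq:weight} is the product of the corresponding sums for $w_1$ and $w_2$. Now consider a question $(u,h)$, where $F_h$ belongs to $\gamma_1$, say. An answer consists of an answer $b_1'$ to $(u,h)$ at $b_1$, with some new element $v$, and an answer $b_2'$ to the question $v$ at $b_2$. Summing first over $b_2'$ gives
\[
\sum_{b_1'}w_1(b_1')\sum_{b_2'}w_2(b_2')=\sum_{b_1'}w_1(b_1')\,w_2(b_2)=w_1(b_1)\,w_2(b_2).
\]
So $w$ is a weighting. It is non-negative if both $w_i$ are, and integral if both $w_i$ are.
\end{proof}

\subsection{A strategy yields a finite model}

An element $u$ is \emph{complete} in a configuration $b$ if it lies in $b$ and has an $h$-successor there for every $h$. The $2$-types $\tp_b(u,v)$, for the successors $v$ of $u$, then form the \emph{star type of $u$}. In every extension of $b$, the element $u$ stays complete and keeps its successors and its star type.

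Let $\F$ be a $k$-strategy, $b\in\F$ and $u\in A$. A \emph{$u$-stage over $b$} is an extension $c\in\F$ of $b$ that contains $u$, and in which every element outside $\dom(b)\cup\{u\}$ is a successor of $u$. It is a \emph{completion of $u$ over $b$} if $u$ is complete in it. A $u$-stage over $b$ has at most $|b|+m+1$ elements.

\begin{lemma}\label{lem:completion}
Let $|b|\le k-(m+1)$, and let $w$ be a weighting over $b$. For every $u$-stage $c$ over $b$, the weights of the completions of $u$ over $b$ that extend $c$ sum to $w(c)$. The weights of all completions of $u$ over $b$ sum to $1$. In particular, a completion exists.
\end{lemma}

\begin{proof}
We use induction on the number of indices $h$ for which $u$ has no $h$-successor in $c$. If there is none, then $c$ is the only completion that extends $c$. Otherwise pick such an $h$. Then $|c|\le|b|+m<k$, so $(u,h)$ is a question at $c$. Its answers are $u$-stages. Every completion extending $c$ extends exactly one answer, namely its restriction to $\dom(c)$ and the $h$-successor of $u$. Now apply the induction hypothesis and \eqref{eq:weight}.

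For the second statement, take $c=b$ if $u\in\dom(b)$. Otherwise, sum the first statement over the answers $c$ to the question $u$ at $b$.
\end{proof}

\begin{theorem}\label{thm:model}
From a normal form $\gamma$ one can compute a number $k$ with the following property. If $\gamma$ has a $k$-strategy on some structure, then $\gamma$ has a finite model.
\end{theorem}

\begin{proof}
Let $T$ be the set of star types and $s:=|T|$. Call a vector $\xi\in\mathbb{Q}^T$ \emph{balanced} if
\begin{equation}\label{eq:balance}
\sum_{t\ni\theta}\xi_t=\sum_{t\ni\theta^{-1}}\xi_t\qquad\text{for every invertible }\theta.
\end{equation}
For each $U\subseteq T$, the balanced vectors that vanish outside $U$ form a vector space. Choose a basis of integer vectors for it. Let $\Lambda$ be an integer that bounds, for all $U$, the sum of the maximum norms of these basis vectors. Rounding coefficients shows:
\begin{quote}
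$(*)$\quad For every balanced $\xi$ vanishing outside $U$, there is a balanced integer vector $\xi'$ vanishing outside $U$ with $\|\xi-\xi'\|_\infty\le\Lambda$.
\end{quote}
Define
\[
B_0:=1,\qquad B_{j+1}:=(m+1)sB_j+3m+\Lambda,\qquad B:=B_{s+1},\qquad k:=(m+1)(sB+2).
\]
Let $\F$ be a $k$-strategy for $\gamma$ on a structure $\mA$. We build a model in four steps.

\medskip\noindent\emph{Step 1: Finding all elements of rare star type.}
For $a\in\F$, let $\nu_t(a)$ be the number of complete elements of star type $t$ in $a$. Start with the empty configuration $a$, and repeat the following as long as possible. Find an extension $b\in\F$ of $a$ and an element $u$ that is complete in $b$ but not in $a$, and whose star type $t$ satisfies $\nu_t(a)<B$. Replace $a$ by the restriction of $b$ to $\dom(a)$, $u$ and the successors of $u$.

Each round adds at most $m+1$ elements and increases $\sum_t\min(\nu_t(a),B)$. So the process stops, with $|a|\le(m+1)sB=k-2(m+1)$. By Lemma~\ref{lem:completion} there is at least one round, so $a$ has a complete element. From now on $a$ is the final configuration and $\nu_t:=\nu_t(a)$. Lemma~\ref{lem:completion} applies to $a$ and to every completion over $a$.

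One of the $s+1$ intervals $[B_j,B_{j+1})$ with $0\le j\le s$ contains none of the $s$ numbers $\nu_t$. Fix such a $j$. Call $t$ \emph{rare} if $\nu_t<B_j$, and \emph{plentiful} if $\nu_t\ge B_{j+1}$. A $1$-type is \emph{plentiful} if it is the source of the messages in some plentiful star type.

Let $R$ be the set of complete elements of $a$ whose star type is rare. Let $R^+$ consist of $R$ and all successors of elements of $R$. With $M:=(m+1)sB_j$ we have
\[
|R^+|\le M\qquad\text{and}\qquad B_{j+1}=M+3m+\Lambda.
\]
Since the process has stopped and $B_j\le B$, we obtain the following.

\begin{claim}\label{cl:rare}
If $b\in\F$ extends $a$, and $u$ is complete in $b$ with a rare star type, then $u\in R$.
\end{claim}

\noindent\emph{Step 2: Choosing the number of elements of each star type.}

\begin{claim}\label{cl:count}
There is a balanced integer vector $n$ with $n_t=\nu_t$ for all rare $t$, and $n_t\ge M+3m$ for all plentiful $t$.
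\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:count}]
Let $w$ be a weighting over $a$. Let $\xi_t(w)$ be the sum of $w(d)$ over all pairs $(d,u)$ such that $u\in A$, $d$ is a completion of $u$ over $a$, and $u$ has star type $t$ in $d$.

If $u$ is complete in $a$, then $a$ is its only completion, and $u$ contributes $1$ to the entry of its star type. Any other $u$ contributes nothing to rare entries, by Claim~\ref{cl:rare}. Hence $\xi_t(w)=\nu_t$ for all rare $t$. If $w$ is non-negative, then also $\xi_t(w)\ge\nu_t$ for all $t$.

Next we show that $\xi(w)$ is balanced. Let $\theta$ be a message and $u\ne v$. Let $p(u,v,\theta)$ be the total weight of all extensions $c\in\F$ of $a$ with domain $\dom(a)\cup\{u,v\}$ and $\tp_c(u,v)=\theta$. These $c$ are $u$-stages over $a$. The star type of $u$ in a completion contains $\theta$ if and only if the completion extends one of them, and then $v$ and $c$ are unique. So Lemma~\ref{lem:completion} gives
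\[
\sum_{t\ni\theta}\xi_t(w)=\sum_{u\ne v}p(u,v,\theta).
\]
For invertible $\theta$ we have $p(u,v,\theta)=p(v,u,\theta^{-1})$ by definition, and \eqref{eq:balance} follows.

Now take a non-negative weighting $w$ and an integer weighting $w'$ over $a$. The vector $\xi(w)-\xi(w')$ is balanced and vanishes on rare star types. By $(*)$ it is within $\Lambda$ of a balanced integer vector $\xi'$ that also vanishes on them. Put $n:=\xi(w')+\xi'$. Then $n_t=\nu_t$ for rare $t$. For plentiful $t$ we get $n_t\ge\xi_t(w)-\Lambda\ge B_{j+1}-\Lambda=M+3m$.
\end{proof}

\noindent\emph{Step 3: The universe, and the pairs that meet $R$.}
The universe of the model is a disjoint union $R\cup Q$. Every $q\in Q$ has a \emph{prototype} $(d,u)$, where $u\in A\setminus R$ and $d$ is a completion of $u$ over $a$. Let $t(q)$ be the star type of $u$ in $d$. It is plentiful by Claim~\ref{cl:rare}. For $r\in R$, let $t(r)$ be the star type of $r$ in $a$. The set $Q$ has two kinds of elements.
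\begin{itemize}
\item It contains every $u\in R^+\setminus R$, with a prototype $(d,u)$ for some completion $d$ of $u$ over $a$.
\item For each plentiful $t$, choose an element $u_t\notin R^+$ that is complete in $a$ with star type $t$. This is possible since $\nu_t>M$. Add \emph{new} elements with prototype $(a,u_t)$ until exactly $n_t$ elements $q\in Q$ have $t(q)=t$. By Claim~\ref{cl:count}, at least $3m$ new elements are added for each plentiful $t$.
\end{itemize}
Thus, for every $t\in T$, exactly $n_t$ elements $p\in R\cup Q$ have $t(p)=t$. The universe is non-empty, since $a$ has a complete element.

Give each $p$ the source of the messages in $t(p)$ as its $1$-type. Pairs within $R$ get the $2$-types they have in $a$. If $q\in Q$ has prototype $(d,u)$ and $r\in R$, then $(q,r)$ gets the $2$-type $\tp_d(u,r)$. Whenever a pair gets a $2$-type, the reversed pair gets the reverse type.

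We say that $p$ \emph{sends} the message $\theta$ if some pair $(p,p')$ has been given the type $\theta$. Each $r\in R$ now sends exactly the messages in $t(r)$, once each. Indeed, its $2$-types with the elements of $R^+$ are as in $a$, and it sends nothing to a new element because $u_t\notin R^+$. Each $q\in Q$ sends some of the messages in $t(q)$, each at most once, and no others. Call the remaining members of $t(q)$ \emph{open at $q$}. Let $X_\theta$ be the set of elements at which $\theta$ is open.

\begin{claim}\label{cl:open}
Let $X_\theta\neq\emptyset$. Then the target of $\theta$ is plentiful. If $\theta$ is invertible, then $X_\theta$ and $X_{\theta^{-1}}$ are disjoint and have the same size, which is at least $3m$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:open}]
Let $q\in X_\theta$ have prototype $(d,u)$. Then $\theta=\tp_d(u,v)$ for some $v$, and $v\notin R$ because $\theta$ is open. Take a completion of $v$ over $d$. By Claim~\ref{cl:rare}, the star type of $v$ in it is plentiful. This proves the first statement.

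Let $\theta$ be invertible. The two sets are disjoint because the source and the target of $\theta$ differ. The size of $X_\theta$ is $\sum_{t\ni\theta}n_t$ minus the number of ordered pairs that have been given the type $\theta$. Both numbers are unchanged when $\theta$ is replaced by $\theta^{-1}$, the first because $n$ is balanced.

Finally, let $t:=t(q)$. If $\tp_a(u_t,r)=\theta$ for some $r\in R$, then $u_t$ would be a successor of $r$, contrary to $u_t\notin R^+$. So $\theta$ is open at all new elements with prototype $(a,u_t)$, and there are at least $3m$ of them.
\end{proof}

\noindent\emph{Step 4: The pairs within $Q$.}
We call a pair \emph{used} once it has been given a $2$-type.

First we treat the invertible messages, one set $\{\theta,\theta^{-1}\}$ at a time. Suppose that $X_\theta\neq\emptyset$, and consider the bipartite graph of unused pairs between $X_\theta$ and $X_{\theta^{-1}}$. Both sides have the same size $N\ge3m$. During this phase, each used pair within $Q$ carries a message from both of its ends. So every element lies in at most $m$ such pairs, and all degrees in the bipartite graph are at least $N-m\ge N/2$. By Hall's theorem the graph has a perfect matching. Give the matched pairs the type $\theta$.

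Next we treat the open messages that are not invertible. Partition $Q$ into $Q_0,Q_1,Q_2$ so that each part contains at least $m$ elements of each plentiful $1$-type. Indices are read modulo $3$. For each $q\in Q_i$, and each such message $\theta$ open at $q$, choose $q'\in Q_{i+1}$ such that $(q,q')$ is unused and the $1$-type of $q'$ is the target of $\theta$. Give $(q,q')$ the type $\theta$. Such a $q'$ exists. The target is plentiful by Claim~\ref{cl:open}. Moreover, the elements of $Q_{i+1}$ choose their partners in $Q_{i+2}$, so every used pair between $q$ and $Q_{i+1}$ carries one of the at most $m-1$ other messages of $q$. As $\theta^{-1}$ is not a message, $q'$ gains no successor.

Finally, let $(q,q')$ be a pair that is still unused, with $1$-types $\pi$ and $\pi'$. Both are plentiful, so each occurs at least $3m\ge2m+1$ times in $a$. If $\pi=\pi'$, then any two elements of $a$ of this $1$-type form a silent pair. Otherwise take $2m+1$ elements of each $1$-type in $a$. Of the $(2m+1)^2$ pairs between the two sets, at most $2m(2m+1)$ carry a message in either direction, so one is silent. In both cases, copy the silent $2$-type to $(q,q')$.

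All pairs now have admissible $2$-types that agree with the $1$-types. Every element $p$ sends exactly the messages in $t(p)$, once each. So we have built a finite model of $\gamma$.
\end{proof}

\subsection{The separating algorithm}

\begin{theorem}\label{thm:main}
Let $\phi_1,\dots,\phi_r$ be $\ESOC$-sentences over $\tau$ without a common finite model. There is a polynomial-time algorithm that, given a finite $\tau$-structure $\mA$, outputs an index $i$ with $\mA\not\models\phi_i$. The algorithm can be constructed from the sentences, and its output depends only on the isomorphism type of $\mA$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:nf} to the first-order part of each $\phi_i$. Rename symbols so that the resulting normal forms $\gamma_1,\dots,\gamma_r$ pairwise share only $\tau$. Let $n_0$ be the largest of the $r$ size bounds. The conjunction $\gamma$ of the $\gamma_i$ has no finite model, since the $\tau$-reduct of such a model would satisfy every $\phi_i$. Let $k$ be the number given by Theorem~\ref{thm:model} for $\gamma$.

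If $|A|\le n_0$, find the least $i$ with $\mA\not\models\phi_i$ by exhaustive search. Otherwise, use Lemma~\ref{lem:basic}b to test for each $i$ whether $\gamma_i$ has a $k$-strategy on $\mA$. If all tests succeeded, then repeated use of Lemma~\ref{lem:product} would give a $k$-strategy for $\gamma$, contradicting Theorem~\ref{thm:model}. Output the least $i$ whose test fails. By Lemma~\ref{lem:basic}a, the structure $\mA$ does not expand to a model of $\gamma_i$. Hence $\mA\not\models\phi_i$ by Lemma~\ref{lem:nf}.
\end{proof}

For $r=2$, the test for $\gamma_1$ is already a separator on structures with more than $n_0$ elements. It uses nothing about $\phi_2$ except the level $k$.

\subsection{Consequences}

\begin{corollary}\label{cor:delta}
The logics $\Dtwo$ and $\FOC$ have feasible interpolation. So do two-variable inclusion, exclusion and independence logic. If a class of finite structures and its complement are both definable in $\Dtwo$, or more generally in $\ESOC$, then the class is in $\PT$.
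\end{corollary}

\begin{proof}
Translate both sentences by Theorem~\ref{thm:known}a, and quantify existentially over the symbols they do not share. Apply Theorem~\ref{thm:main}, and accept if and only if the output is $2$. When the two classes are complementary, this decides the first one.
\end{proof}

\begin{corollary}\label{cor:beth}
Let $\alpha$ be a sentence of $\Dtwo$ or $\ESOC$ over a vocabulary containing $\tau$ and a symbol $S$. Suppose that any two finite models of $\alpha$ with the same $\tau$-reduct interpret $S$ in the same way. Then $S$ can be computed in polynomial time from the $\tau$-reduct of a finite model of $\alpha$.
\end{corollary}

\begin{proof}
Say that $S$ is binary; the unary case is the same. Add unary symbols $P,P'$ to $\tau$. Let $\phi_1$ say that $P=\{u\}$ and $P'=\{v\}$ for some $u,v$, and that some expansion satisfies $\alpha$ and $S(u,v)$. Let $\phi_2$ say the same with $\neg S(u,v)$. These are $\ESOC$-sentences without a common finite model. Run the algorithm of Theorem~\ref{thm:main} once for each pair $(u,v)$. On the reduct of a model of $\alpha$ exactly one of the two sentences is true, so the output tells us whether $S(u,v)$ holds.
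\end{proof}

Let $\phi=\exists\sigma\,\alpha$, where $\sigma$ is a list of relation symbols and $\alpha\in\FOC$. A \emph{witness} for $\phi$ on $\mA$ is an interpretation of $\sigma$ that makes $\alpha$ true. We view it as a truth assignment to the atoms $S(\bar u)$ with $S\in\sigma$ and $\bar u$ from $A$. A set of such atoms is \emph{shattered} if each truth assignment to it extends to a witness.

\begin{corollary}\label{cor:vc}
Suppose that there is a $d\geq 1$ such that no set of $d$ atoms is shattered on any finite structure. Then all witnesses for $\phi$ can be listed in polynomial time. In particular, if $\phi$ has at most one witness on every finite structure, then $\phi$ defines a class in $\PT$.
\end{corollary}

\begin{proof}
Fix symbols $S_1,\dots,S_d\in\sigma$, and mark the arguments of $d$ atoms $S_1(\bar u_1),\dots,S_d(\bar u_d)$ by singleton predicates. For $\varepsilon\in\{0,1\}^d$, let $\phi_\varepsilon$ say that the marks are singletons and that some witness gives the marked atoms the values $\varepsilon$. These $2^d$ sentences have no common finite model. There are only finitely many choices of $S_1,\dots,S_d$. So Theorem~\ref{thm:main} lets us compute, for every set of $d$ atoms, a \emph{forbidden} assignment to it that no witness extends.

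Order the $O(|A|^2)$ atoms. Let $W_j$ be the set of assignments to the first $j$ atoms that contain no forbidden assignment. It shatters no set of $d$ atoms, so $|W_j|\le\sum_{i<d}\binom ji$ by Sauer's lemma \cite{Sau72}. Each member of $W_{j+1}$ extends a member of $W_j$, so these sets can be computed one after the other in polynomial time. The last one contains all witnesses. We find them by evaluating $\alpha$ on each of its members.
\end{proof}

The polynomial-time bound cannot be improved to definability in the usual fixed-point logics.

\begin{proposition}\label{prop:fpc}
There is a class $K$ such that $K$ and its complement are definable in $\ESOC$, but $K$ is not definable in fixed-point logic with counting.
\end{proposition}

\begin{proof}
Fix a constant $d$. We represent a system of linear equations over $\mathbb{Z}_2$ by its incidence graph. Unary predicates mark the equations and the equations with right-hand side $1$. Let $K$ consist of the representations of solvable systems in which all degrees are at most $d$.

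Being a representation with this degree bound is expressible in $\FOC$. Under the bound, so is the parity of the number of neighbours that an element has in a given set. Hence $K$ is defined by guessing a solution. A system is unsolvable if and only if some set of equations contains every variable an even number of times and has an odd number of right-hand sides $1$. The last condition is expressed by guessing a matching that covers all but one of the equations concerned. So the complement of $K$ is definable in $\ESOC$ too.

Atserias, Bulatov and Dawar \cite{ABD09} construct, for every $j$, a solvable and an unsolvable system that cannot be distinguished in infinitary counting logic with $j$ variables. Their systems have three variables per equation. They are built from $3$-regular graphs, and each variable occurs in a bounded number of equations. Incidence graphs are first-order interpretable in their encoding. So for large enough $d$, the class $K$ is not definable in any finite-variable counting logic, and hence not in fixed-point logic with counting.
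\end{proof}

\section{Interpolation is hard for $\IFtwo$}\label{sec:hard}

In Step 4 of the proof of Theorem~\ref{thm:model}, we were free to rewire the edges between elements of plentiful types. In $\IFtwo$ one can say that two functions commute, which forbids this. We use the formula that causes undecidability in \cite{KKLV11,Loh12}:
\begin{multline*}
\phi_{\rs{join}}:=\forall x\,\Big(\big(\exists y\,V(x,y)\wedge\exists y\,H(x,y)\big)\to\\
\forall y\,\Big(\big(V(x,y)\vee H(x,y)\big)\to\exists x/\{y\}\,\big(V(y,x)\vee H(y,x)\big)\Big)\Big).
\end{multline*}
If $H$ and $V$ are partial functions, it says the following. Whenever $Hx$ and $Vx$ both exist, some element is an $H$- or $V$-successor of each of them.

\begin{theorem}\label{thm:if}
$\IFtwo$ has feasible interpolation if and only if every pair of disjoint $\NP$-languages is separated by a language in $\PT$.
\end{theorem}

\begin{proof}
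By Theorem~\ref{thm:known}b, the reducts of the finite models of an $\IFtwo$-sentence form a class in $\NP$. This gives the direction from right to left.

Conversely, let $L_1,L_2\subseteq\{0,1\}^*$ be disjoint $\NP$-languages. We use the standard encoding of computations by Wang tiles, in which the rows are successive configurations \cite{vEB96}. For each $L_i$ it gives a finite set of tiles. It also specifies which tiles are allowed at the left, right and top border, and which are allowed at a bottom position labelled $0$, $1$ or $\square$. For a suitable polynomial $p$ with $p(\ell)>\ell$, these tile sets have two properties.
\begin{enumerate}
\item[(i)] If a finite rectangle with labelled bottom row can be tiled, then the label has the form $w\square^j$ with $w\in L_i$.
\item[(ii)] If $w\in L_i$ and $N=p(|w|)$, then the $N\times N$ square with label $w\square^{N-|w|}$ can be tiled.
\end{enumerate}

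The shared vocabulary contains $H$ and $V$, and unary symbols for the four borders, the three letters and three colours $0,1,2$. Let $\phi_0$ be the conjunction of $\phi_{\rs{join}}$ and the following statements.
\begin{itemize}
\item $H$ and $V$ are injective partial functions.
\item Some element is marked left and bottom and has no $H$- or $V$-predecessor.
\item The marks bottom and top are preserved by $H$, and the marks left and right by $V$.
\item A bottom element without an $H$-successor is marked right. A left element without a $V$-successor is marked top.
\item Every bottom element has exactly one letter, and every element has exactly one colour. The function $V$ preserves the colour, and $H$ increases it by $1$ modulo $3$.
\end{itemize}
The first statement is in $\Dtwo$ and the others are in $\FOtwo$, so $\phi_0$ can be written in $\IFtwo$. Let $\phi_i$ be the conjunction of $\phi_0$ with an $\FOtwo$-sentence that describes a correct tiling for $L_i$, using private unary symbols for the tiles.

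Suppose that $\phi_1\wedge\phi_2$ has a finite model. Let $x$ have colour $c$, and let $Hx$ and $Vx$ exist. Their common successor has a colour in $\{c+1,c+2\}\cap\{c,c+1\}$, that is, $c+1$. So it equals both $VHx$ and $HVx$.

Let $o$ be an element as in the second statement. By injectivity and finiteness, the sequences $o,Ho,H^2o,\dots$ and $o,Vo,V^2o,\dots$ end, say at $H^eo$ and $V^fo$. By induction on $i+j$, commutation extends them to a homomorphism $(i,j)\mapsto H^iV^jo$ from the grid $\{0,\dots,e\}\times\{0,\dots,f\}$ into the model. The four borders of the grid are mapped to elements with the corresponding marks. Pulling back the two tilings gives two tilings with the same bottom label. By (i), some word lies in $L_1\cap L_2$, a contradiction.

Given a word $w$, we can build the square from (ii) in polynomial time, with its borders marked and column $i$ coloured $i\bmod 3$. It satisfies $\phi_0$, and it expands to a model of $\phi_i$ if $w\in L_i$. So a polynomial-time separator for $\phi_1,\phi_2$ yields one for $L_1,L_2$.
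\end{proof}

\subsection{One equivalence relation}

Finite satisfiability for $\FOC$ stays $\NEXP$-complete when one distinguished symbol $\sim$ must be interpreted as an equivalence relation \cite{PH15}. Feasible interpolation is unlikely to survive this extension.

Consider $\lceil N^{1.45}\rceil$ equations over $\mathbb{Z}_2$ in $N$ variables, each on an independently and uniformly chosen set of three variables. In the \emph{random} case the right-hand sides are uniform. In the \emph{planted} case they are computed from a hidden assignment and then flipped independently with probability $N^{-0.14}$. Distinguishing the two cases is a version of sparse learning parity with noise (sparse LPN), of the kind used for encryption in \cite{ABW10}. We know of no polynomial-time algorithm for it. The next proof uses the witnesses of Feige, Kim and Ofek \cite{FKO06}, which Tzameret \cite{Tza14} related to interpolation in proof complexity.

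\begin{proposition}\label{prop:equiv}
If $\FOC$ with one equivalence relation has feasible interpolation, then a polynomial-time algorithm distinguishes the two cases with probability $1-o(1)$.
\end{proposition}

\begin{proof}
We represent a system and a number $\ell$ by a structure whose elements are the equations, the occurrences of variables in them, and $\ell$ tokens. Unary predicates mark the equations, the tokens, and the set $\rs{Odd}$ of equations with right-hand side $1$. A relation $\rs{In}$ leads from each equation to its three occurrences. A relation $\rs{Same}$ joins occurrences of the same variable. Comparisons of cardinalities can be expressed with private injections.

The sentence $\phi_1$ has a private set $X$. It says that every equation has exactly three $\rs{In}$-successors, and that membership in $X$ is constant along $\rs{Same}$. It also says that there are at most as many violated equations as tokens. Here an equation is \emph{violated} if the number of its $\rs{In}$-successors in $X$ has the wrong parity.

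The sentence $\phi_2$ uses $\sim$, private sets $Y,Y',Z$ and private matchings. It says the following.
\begin{itemize}
\item $Y$ is a set of equations, and $Y'$ is the set of their $\rs{In}$-successors. Each element of $Y'$ has exactly one $\rs{In}$-predecessor and is equivalent to it.
\item $Y'$ has a perfect matching contained in both $\rs{Same}$ and $\sim$.
\item $Z\subseteq Y\cap\rs{Odd}$ contains no two distinct equivalent elements, and $(Y\cap\rs{Odd})\setminus Z$ has a perfect matching contained in $\sim$.
\item $Z$ has more elements than there are tokens.
\end{itemize}
In a common finite model, take a $\sim$-class $C$ that meets $Z$. Then $|C\cap Y\cap\rs{Odd}|$ is odd, while $|C\cap Y'\cap X|$ is even. So some equation in $C$ is violated. This gives at least $|Z|$ violated equations, a contradiction.

Put $\ell:=\lfloor N^{1.32}\rfloor$. In the planted case, the expected number of flipped equations is $O(N^{1.31})$. By Markov's inequality, the structure expands to a model of $\phi_1$ with probability $1-o(1)$.

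For the random case, call a non-empty set of equations an \emph{even cover} if it contains each variable an even number of times. Hsieh, Kothari and Mohanty \cite{HKM23} prove that there is a constant $C_0$ with the following property. For $6\le r\le N/C_0$, any $C_0N\log N\cdot(N/r)^{1/2}$ distinct triples on $N$ points contain an even cover of size at most $r\log_2N$. A repeated triple gives an even cover of size two.

Take $r=\lfloor N^{0.11}\rfloor$ and $N$ large. As long as half of the equations remain, we can remove an even cover of size at most $N^{0.12}$. This produces at least $N^{1.33}/2$ disjoint even covers, chosen without regard to the right-hand sides. Each has an odd number of right-hand sides $1$ independently with probability $1/2$. So with probability $1-o(1)$, more than $\ell$ of them do. Make each of these covers, together with its occurrences, a $\sim$-class. This yields a model of $\phi_2$.

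Hence a separator for $\phi_1,\phi_2$ distinguishes the two cases.
\end{proof}

\section{Conclusion}

In $\Dtwo$, and in all of $\ESOC$, certificates for two incompatible properties always lead to a polynomial-time algorithm that tells them apart. This holds although each property on its own may be $\NP$-complete. Table~\ref{tab:results} compares the logics we have considered.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|p{4.9cm}|l}
\textbf{Logic} & \textbf{Finite satisfiability} & \textbf{Interpolants in the finite} & \textbf{Reference}\\\hline
$\FOtwo$ & $\NEXP$-complete & first-order & Craig, \cite{GKV97}\\
$\Dtwo$ & $\NEXP$-complete & in $\PT$ & Cor.~\ref{cor:delta}\\
$\FOC$ & $\NEXP$-complete & in $\PT$, but not always in fixed-point logic with counting & Cor.~\ref{cor:delta}, Prop.~\ref{prop:fpc}\\
$\FOC$ with $\sim$ & $\NEXP$-complete & in $\PT$ only if sparse LPN is easy & Prop.~\ref{prop:equiv}\\
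$\IFtwo$ & undecidable & in $\PT$ iff all disjoint $\NP$-pairs are $\PT$-separable & Thm.~\ref{thm:if}
\end{tabular}
\caption{Interpolation over finite structures. The references are for the third column. The second column is from \cite{GKV97,PH05,PH15,KKLV11}.}
\label{tab:results}
\end{table}

\subsection{Open problems}

The level $k$ in Theorem~\ref{thm:model} is computable but very large. We do not know whether the degree of the running time can be made independent of the sentences. We also do not know whether some disjoint pair of $\ESOC$-classes is $\PT$-hard to separate. Finally, one can ask which other decidable extensions of $\FOC$ have feasible interpolation. A natural candidate is two-variable logic with ultimately periodic counting \cite{BKT20}.

\end{document}
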